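\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ns}{\textnormal{ns}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{ese}[equation]{Example}

\title{A short proof of a modular isogeny, and two maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dose, Lido, Mercuri and Stirpe which decomposes, up to isogeny over $\QQ$, the Jacobian of every quotient of a modular curve of Borel-Cartan type by involutions of Atkin-Lehner type. The proof treats all levels at once, even ones included, and assumes neither Chen's isogeny nor any of its generalizations. Besides the theory of newforms, it uses two elementary facts about $2\times2$ matrices. As an application we recover the curves of genus $7$ and $12$ that attain the Hasse-Weil-Serre bound over $\FF_{11^5}$.
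\end{abstract}

\maketitle

\section{Introduction}

A smooth, projective, absolutely irreducible curve $X$ of genus $g$ over $\FF_q$ satisfies the Hasse-Weil-Serre inequality
\begin{equation}\label{eq:HWS}
\#X(\FF_q)\le q+1+g\lfloor 2\sqrt q\rfloor .
\end{equation}
Dose, Lido, Mercuri and Stirpe \cite{DLMS25} showed that equality occurs for $q=11^5$ and $g=7,12$. Their curves are quotients of modular curves of Borel-Cartan type. The points are counted by means of the theorem in \cite[Section 2]{DLMS25}, which gives the multiplicity of each newform in the Jacobian of any such quotient. We give a new proof of that theorem, in its full generality.

The theorem extends Chen's isogeny, first obtained in prime level from the trace formula \cite{Che98}, and then from relations between permutation representations of $\GL_2(\FF_p)$, see \cite{Edi96}, \cite{dSE00}. Its proof in \cite{DLMS25} is the last of three stages. First, two relations between permutation representations of $\GL_2(\ZZ/p^e\ZZ)$, involving $2e$ auxiliary subgroups, are verified by computing characters in \cite{Che04} and \cite{DLM22}, with a separate treatment of $p=2$. Next, in \cite[Theorem 3.8]{DLMS23}, these are turned into alternating products of Jacobians, which are simplified by summing over oldforms. This settles the quotients by groups generated by involutions $W_{p^e}$. Finally, the other quotients are reached by linear algebra.

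Our argument replaces all three stages. We work in the local representation attached to a newform and look at the involution $\sigma$ on the space of vectors fixed by a non-split Cartan subgroup. A one-line matrix identity shows that $\sigma$ is a scalar, so \emph{the dimension of this space is the absolute value of the trace of $\sigma$}. That trace equals the trace of a classical Atkin-Lehner involution, because the non-trivial cosets in the split and non-split Cartan normalizers are distributed in the same way among conjugacy classes. Thus the dimension and the sign come from a single trace, and the conjugacy classes of the elements of the Cartan subgroups themselves are never needed. The formula for the multiplicities is then a product of local factors. The price is that we use the theory of newforms in its standard adelic form.

Several ingredients have precedents. An adelic proof of Chen's original result is attributed in \cite{dSE00} to a manuscript of Chambert-Loir and Sauvageot, which we have not seen. Lemma \ref{lem:borel} is the computation in \cite[Equations (5.1) and (5.2)]{AL70}, and Lemma \ref{lem:scalar} is a variant of Gelfand's trick. The conclusion of Lemma \ref{lem:cartan} is not new: for the dimension compare the work on test vectors in \cite{Gro88} and \cite{GP91}, and for the sign compare \cite{Pra96}. The equality of traces in its proof is also a formal consequence of the two relations mentioned above, and the underlying conjugacy of matrices is familiar, see for example \cite[Section 1]{KP16}. What we add is the remark that this equality has a direct proof and, together with Lemma \ref{lem:scalar}, implies everything else. No earlier result on Cartan curves, test vectors or root numbers is used in the proof.

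There are two further sections. In Section \ref{sc:curves} we define the curves, state the facts on newforms that we need and prove the isogeny. In Section \ref{sc:points} we deduce the maximality of the two curves, taking Hecke eigenvalues from the tables as in \cite{DLMS25}. We do not revisit the explicit equations or the computer search of that paper.

\section{Modular curves of Borel-Cartan type and the Jacobians of their quotients}\label{sc:curves}

Given a prime $p$, let $L$ be the unramified quadratic extension of $\QQ_p$, let $\OO$ be its ring of integers and let $\sigma\colon a\mapsto\bar a$ be its non-trivial automorphism. After choosing a $\ZZ_p$-basis of $\OO$, we regard $\sigma$ and the multiplications by elements of $L$ as matrices in $\mathrm M_2(\QQ_p)$. The image of $\OO^\times$ in $\GL_2(\ZZ/p^e\ZZ)$ is the non-split Cartan subgroup $C_\ns(p^e)$, which is unique up to conjugation, and $\sigma$ represents the non-trivial coset in its normalizer.

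Fix coprime positive integers $n_0$ and $n_\ns$ and put $n=n_0n_\ns$. The curve $Y=X(n_0,n_\ns)$ is the compactified coarse moduli space over $\QQ$ of the triples $(E,C,\phi)$, where $E$ is an elliptic curve, $C$ is a cyclic subgroup of order $n_0$ and $\phi\colon(\ZZ/n_\ns\ZZ)^2\cong E[n_\ns]$ is taken up to $\prod_{p^e\|n_\ns}C_\ns(p^e)$. Each prime power $p^e\|n$ gives an involution $W_{p^e}$ of $Y$ over $\QQ$:
\begin{itemize}
\item If $p\mid n_0$, write $C=C'\oplus C''$ with $\#C'=p^e$ and let $\psi\colon E\to E/C'$ be the quotient map. Then $W_{p^e}(E,C,\phi)=(E/C',\psi(E[p^e]+C''),\psi\circ\phi)$.
\item If $p\mid n_\ns$, then $W_{p^e}$ replaces the $p$-part $\phi_p$ of $\phi$ by $\phi_p\circ\sigma$ and leaves the rest unchanged.
\end{itemize}
These involutions are a basis of a group $W\cong\prod_{p\mid n}\ZZ/2\ZZ$, the group of \emph{Atkin-Lehner type involutions}.

\subsection{Newforms}
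By a newform we mean a normalized newform $f$ of weight $2$ for some $\Gamma_0(N_f)$. We write $\varepsilon_{f,p}$ for its Atkin-Lehner eigenvalue at $p$, which is $1$ if $p\nmid N_f$. For a smooth projective curve $X$ over $\QQ$, we write $\Omega^1(X)$ for the space of regular differentials on $X_\CC$.

Let $\widehat\QQ=\widehat\ZZ\otimes\QQ$ and let $X(N)$ be the (geometrically disconnected, in general) modular curve over $\QQ$ of full level $N$. A non-cuspidal point of the tower $(X(N))_N$ is an elliptic curve $E$ up to isogeny with an isomorphism $\phi\colon\widehat\QQ^2\cong T(E)\otimes\QQ$, where $T(E)=\varprojlim E[N]$. The rule $\phi\mapsto\phi\circ g$ defines an action of $\GL_2(\widehat\QQ)$ on the tower by morphisms defined over $\QQ$, hence an action on $\Omega=\varinjlim\Omega^1(X(N))$.

For $k\ge0$, let $I_k<\GL_2(\ZZ_p)$ be the group of matrices that are upper triangular modulo $p^k$, and put
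\[
\delta=\mat100p,\qquad w_k=\mat01{p^k}0=\delta^kw_0 .
\]
The matrix $w_k$ normalizes $I_k$, and $w_0\delta=\delta^{-1}w_0$ up to scalars. We use the following standard facts.
\begin{enumerate}
\item[(A)] The subspace of $\Omega$ fixed by the scalars $\widehat\ZZ^\times$ is $\bigoplus_f\pi_f$, where $f$ runs over all newforms and $\pi_f$ is spanned by the translates of $f(q)\frac{dq}q\in\Omega^1(X_0(N_f))$. Each $\pi_f$ is a restricted tensor product $\bigotimes'_p\pi_{f,p}$ of irreducible admissible representations of the groups $\GL_2(\QQ_p)$, on which scalars act trivially. See \cite[Section 2]{Del73} or \cite[Section 11]{DI95}.
\item[(B)] Let $c=\val_p(N_f)$. The space $\pi_{f,p}^{I_k}$ is zero for $k<c$. For $k\ge c$ it has the basis $x,\delta x,\dots,\delta^{k-c}x$, where $x$ spans $\pi_{f,p}^{I_c}$ and $w_cx=\varepsilon_{f,p}x$. This is the local form of the theory of oldforms, see \cite{Cas73}, \cite[Section 2]{Del73} and \cite[Section 3]{Sch02}.
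\item[(C)] The differential $f(q)\frac{dq}q$ comes from a quotient $A_f$ of $\Jac(X_0(N_f))$ which is defined and simple over $\QQ$, and whose dimension is the number of Galois conjugates of $f$. The varieties $A_f$ and $A_{f'}$ are isogenous over $\QQ$ if and only if $f$ and $f'$ are conjugate. Conjugate newforms have the same level and the same signs $\varepsilon_{f,p}$. See \cite{DS05} and \cite{Rib80}.
\end{enumerate}

\subsection{Fixed vectors at one prime}
Fix a newform $f$ and a prime $p$, possibly equal to $2$, and write $V=\pi_{f,p}$, $c=\val_p(N_f)$ and $\varepsilon=\varepsilon_{f,p}$. We begin with the Borel case.

\begin{lem}\label{lem:borel}
The trace of $w_k$ on $V^{I_k}$ is $\varepsilon$ if $k-c$ is even and non-negative, and it is $0$ otherwise.
\end{lem}
\begin{proof}
Up to scalars $w_k\delta^i=\delta^{k-c-i}w_c$. Hence $w_k$ reverses the basis in (B) and multiplies it by $\varepsilon$.
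\end{proof}

For the Cartan case, fix $e\ge1$ and let $U_\ns$ be the inverse image of $C_\ns(p^e)$ in $\GL_2(\ZZ_p)$. It contains $\OO^\times$ and is normalized by $\sigma$.

\begin{lem}\label{lem:scalar}
The involution $\sigma$ acts on $V^{U_\ns}$ as a scalar $\pm1$.
\end{lem}
\begin{proof}
We have $\mathrm M_2(\QQ_p)=L\oplus L\sigma$, and $L=\QQ_p\cdot\OO^\times$ because $L$ is unramified. So any $g\in\GL_2(\QQ_p)$ can be written as $g=ra+sb\sigma$ with $r,s\in\QQ_p$ and $a,b\in\OO^\times$. Then
\begin{equation}\label{eq:key}
g\cdot\bar ab=ab\cdot(r\bar a+s\bar b\sigma)=ab\cdot\sigma g\sigma ,
\qquad\text{hence}\qquad \sigma g\sigma\in U_\ns\, g\,U_\ns .
\end{equation}
Suppose $V^{U_\ns}\ne0$ and choose in it a vector $y\neq0$ with $\sigma y=\eta y$, where $\eta=\pm1$. Let $P\colon V\to V^{U_\ns}$ be the average over $U_\ns$, which commutes with $\sigma$. Since $V$ is irreducible, the vectors $gy$ span $V$, so the vectors $Pgy$ span $V^{U_\ns}$. By \eqref{eq:key},
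\[
\sigma Pgy=P(\sigma g\sigma)\sigma y=\eta\,P(\sigma g\sigma)y=\eta\,Pgy .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cartan}
If $c$ is even and $c\le 2e$, then $V^{U_\ns}$ is a line on which $\sigma$ acts as $\varepsilon$. Otherwise $V^{U_\ns}=0$.
\end{lem}
\begin{proof}
Put $R=\ZZ/p^e\ZZ$ and let $\theta$ be the character of $\GL_2(R)$ on the finite-dimensional space of vectors of $V$ fixed by $1+p^e\mathrm M_2(\ZZ_p)$. Let $(H,w)$ be either $(C_\ns(p^e),\sigma)$ or $(D,w_0)$, where $D<\GL_2(R)$ is the diagonal subgroup. The trace of $w$ on the $H$-invariants is the mean value of $\theta$ on the coset $Hw$.

For $h\in H$ the square $(hw)^2$ is a scalar $\lambda$: it is the norm $h\bar h$ in the first case and the product of the diagonal entries of $h$ in the second. In both cases $h\mapsto\lambda$ is a surjective homomorphism $H\to R^\times$. Moreover $hw$ is not scalar modulo $p$, since it is not $\FF_{p^2}$-linear in the first case and is antidiagonal in the second. Hence $R^2$ has a basis of the form $z,\,hwz$, and in this basis $hw$ has matrix $\mat0\lambda10$. So in both cases the mean value of $\theta$ on $Hw$ is
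\[
\frac1{\#R^\times}\sum_{\lambda\in R^\times}\theta\mat0\lambda10 .
\]
Conjugation by $\delta^e$ takes the inverse image of $D$ in $\GL_2(\ZZ_p)$ to $I_{2e}$, and takes $w_0$ to $p^{-e}w_{2e}$. Therefore
\[
\tr\big(\sigma\mid V^{U_\ns}\big)=\tr\big(w_{2e}\mid V^{I_{2e}}\big).
\]
By Lemma \ref{lem:borel} the right side is $\varepsilon$ if $c$ is even and $c\le2e$, and it is $0$ otherwise. By Lemma \ref{lem:scalar} the left side is $\eta\dim V^{U_\ns}$, where $\eta=\pm1$ is the scalar by which $\sigma$ acts.
\end{proof}

\subsection{The isogeny}
We can now prove the theorem of \cite[Section 2]{DLMS25}. Chen's isogeny is the case where $n_0=1$ and $n_\ns$ is prime.

\begin{thm}\label{thm:main}
Let $Y=X(n_0,n_\ns)$, let $K$ be any subgroup of $W$ and let $K^\perp$ be the group of characters of $W$ trivial on $K$. There is an isogeny over $\QQ$
\[
\Jac(Y/K)\sim\textstyle\prod_fA_f^{m_f},
\]
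where $f$ runs, up to Galois conjugation, over the newforms of level $d_0d_\ns^2$ with $d_0\mid n_0$ and $d_\ns\mid n_\ns$, and where, setting $v_p=\val_p(n_0/d_0)$,
\begin{equation}\label{eq:mf}
m_f=\sum_{\chi\in K^\perp}\ \prod_{p^e\|n_\ns}\frac{1+\varepsilon_{f,p}\chi(W_{p^e})}2\ \prod_{p^e\|n_0}\left(\frac{v_p+1}2+\varepsilon_{f,p}\chi(W_{p^e})\frac{1+(-1)^{v_p}}4\right).
\end{equation}
\end{thm}
\begin{proof}
The curve $Y$ is the quotient of the tower by $U=\prod_pU_p$, where $U_p$ is $I_e$ if $p^e\|n_0$, is $U_\ns$ if $p^e\|n_\ns$, and is $\GL_2(\ZZ_p)$ if $p\nmid n$. The involution $W_{p^e}$ is induced by an element of the single factor $\GL_2(\QQ_p)$. For $p\mid n_\ns$ this element is $\sigma$, by definition. For $p\mid n_0$ it is $p^{-e}w_e$, which acts on $\pi_{f,p}$ as $w_e$. Indeed, this matrix replaces a basis $(t_1,t_2)$ of $T_p(E)$ such that $C'=\langle p^{-e}t_1\rangle$ by the basis $(t_2,p^{-e}t_1)$ of $T_p(E/C')$, and $p^{-e}t_2$ generates $E[p^e]/C'$. Hence (A) gives
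\[
\Omega^1(Y)=\bigoplus_f\pi_f^U,\qquad \pi_f^U\cong\bigotimes_p\pi_{f,p}^{U_p},
\]
with $W_{p^e}$ acting only on the factor at $p$.

By (B) and Lemma \ref{lem:cartan}, the space $\pi_f^U$ is non-zero exactly when $N_f=d_0d_\ns^2$ with $d_0\mid n_0$ and $d_\ns\mid n_\ns$, and then its factors at the primes $p\nmid n$ are lines. The eigenspace in $\pi_f^U$ of a character $\chi$ of $W$ is thus the tensor product, over $p\mid n$, of the $\chi(W_{p^e})$-eigenspaces of the factors. The $(\pm1)$-eigenspace of an involution has dimension $\frac12(\dim\pm\tr)$. By (B) and Lemmas \ref{lem:borel} and \ref{lem:cartan}, the pair $(\dim,\tr)$ is
\[
(1,\ \varepsilon_{f,p})\quad\text{if }p\mid n_\ns,\qquad\qquad
\Big(v_p+1,\ \varepsilon_{f,p}\tfrac{1+(-1)^{v_p}}2\Big)\quad\text{if }p\mid n_0 .
\]
So the dimension of the $\chi$-eigenspace is the term of index $\chi$ in \eqref{eq:mf}, and
\begin{equation}\label{eq:forms}
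\Omega^1(Y/K)=\bigoplus_f(\pi_f^U)^K,\qquad\dim(\pi_f^U)^K=m_f .
\end{equation}

It remains to pass from differentials to Jacobians. For a smooth projective curve $X$ over $\QQ$, the isotypic decomposition of $\Jac(X)$ gives $\Omega^1(X)=\bigoplus_A\Omega^1(X)_A$, where $A$ runs over the isogeny classes of simple abelian varieties over $\QQ$. The multiplicity of $A$ in $\Jac(X)$ is $\dim\Omega^1(X)_A/\dim A$. Pullbacks along finite morphisms defined over $\QQ$ respect these decompositions. Hence $\Omega=\bigoplus_A\Omega_A$ with each $\Omega_A$ stable under $\GL_2(\widehat\QQ)$, and $\pi_f\subset\Omega_{A_f}$ because its generator lies there. By \eqref{eq:forms} and (C), only the $A_f$ of the statement can occur in $\Jac(Y/K)$, and $\Omega^1(Y/K)_{A_f}$ is the sum of the spaces $(\pi_{f'}^U)^K$ over the conjugates $f'$ of $f$. There are $\dim A_f$ conjugates and each has $m_{f'}=m_f$. So $A_f$ occurs with multiplicity $m_f$.
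\end{proof}

\section{Counting the points of the two maximal curves}\label{sc:points}

The curve $X=Y/K$ has good reduction at every prime not dividing $n$, see \cite{DR73} and the references on quotients in \cite[Section 3]{DLMS25}. Suppose that $11\nmid n$ and that $a_{11}(f)=-2$ for every newform with $m_f>0$. By Theorem \ref{thm:main} and the Eichler-Shimura relation \cite[Theorem 8.7.2]{DS05}, the Frobenius at $11$ has characteristic polynomial $(t^2+2t+11)^g$ on $\Jac(X)$, where $g$ is the genus of $X$. If $\alpha,\beta$ are the roots of $t^2+2t+11$, then $\alpha^k+\beta^k$ equals $-2,-18,58,82,-802$ for $k=1,\dots,5$. Thus
\begin{equation}\label{eq:count}
\#X(\FF_{11^5})=11^5+1+802\,g .
\end{equation}
Since $802^2<4\cdot11^5<803^2$, this is equality in \eqref{eq:HWS}.

In the next two examples, both due to \cite{DLMS25} (the second curve already occurs in \cite{DLMS23}), the signs and the coefficients $a_{11}$ are tabulated values \cite{LMFDB}. Conjugate newforms are counted separately, so that $g=\sum_fm_f$.

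\begin{ese}
Let $X=X(6,7)/\langle W_2W_3,W_7\rangle$. The two characters in $K^\perp$ have $\chi(W_7)=1$ and $\chi(W_2)=\chi(W_3)=\pm1$. So only the newforms of level $49$, $98$, $147$ or $294$ with $\varepsilon_{f,7}=1$ can contribute. There are none of level $49$. For those of level $294$, formula \eqref{eq:mf} gives $m_f=\frac12(1+\varepsilon_{f,2}\varepsilon_{f,3})$, which vanishes because they have $\varepsilon_{f,2}=-\varepsilon_{f,3}$. There remain two forms of level $98$ and five of level $147$. Each has $m_f=1$ and $a_{11}(f)=-2$. Hence $g=7$ and \eqref{eq:count} gives $\#X(\FF_{11^5})=166666$.
\end{ese}

\begin{ese}
Let $X=X(156,1)/\langle W_{13}\rangle$. For $N_f\mid156$, formula \eqref{eq:mf} says that $m_f$ is the number of divisors of $156/N_f$ if $\varepsilon_{f,13}=1$, and is $0$ otherwise; here $13\mid N_f$ because $X_0(12)$ has genus $0$. The forms with $\varepsilon_{f,13}=1$ are one of level $26$, two of level $39$ and one of level $52$, and each has $a_{11}(f)=-2$. Hence $g=4+2\cdot3+2=12$ and \eqref{eq:count} gives $\#X(\FF_{11^5})=170676$.
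\end{ese}

\end{document}
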